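\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\allowdisplaybreaks[4]

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bA}{\mathbf A}
\newcommand{\bU}{\mathbf U}
\newcommand{\bR}{\mathbf R}
\DeclareMathOperator{\curl}{curl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of MHD Prandtl--Batchelor selection]
{A short proof of Prandtl--Batchelor and flux-expulsion selection for steady MHD flows in a disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Lin, and Zhao recently constructed steady viscous--resistive MHD flows in
a disk, driven by nearly constant tangential boundary data, whose
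small-diffusion limit is a rigid rotation of both fields with rates given by an
MHD--Wood formula. We give a short, self-contained proof of their theorem, with
the same hypotheses and the same error bounds. The interior flow is taken from
a family of exact solutions. The boundary layer expansion then reduces to
inverting one operator, and no compatibility condition arises. For linear
stability we study only the constant-coefficient operator at the rigid
rotation. Two multipliers in each Fourier mode and one weighted bound give an
estimate strong enough to treat the whole boundary layer as a source term.
\end{abstract}
\maketitle

\section{Introduction}

In a steady eddy, even a very small diffusion has unlimited time to act, and it
decides which of the many ideal equilibria appears. For the vorticity this is
the Prandtl--Batchelor principle \cite{Prandtl,Batchelor,Wood}. For a magnetic
field carried by the eddy it is flux expulsion \cite{Weiss,Moffatt}. Gao, Lin,
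and Zhao \cite{GLZ} proved that both effects occur in the fully coupled MHD
system on the unit disk. For tangential boundary data
\begin{equation}\label{data}
\gamma(\theta)=\big(\alpha+\eta f(\theta),\ \beta+\eta\widehat f(\theta)\big),
\end{equation}
with $\eta$ small and $f,\widehat f$ of mean zero, they found solutions whose
velocity and magnetic field tend in the interior to $ar\,\mathbf e_\theta$ and
$br\,\mathbf e_\theta$, where
\begin{equation}\label{wood}
b=\beta,\qquad
a^2=\alpha^2+\frac{\eta^2}{2\pi}\int_0^{2\pi}
\big(f^2-\kappa^{-1}\widehat f^{\,2}\big)\,\ud\theta,\qquad a\alpha>0,
\end{equation}
and $\kappa$ is the ratio of viscosity to resistivity.

Their proof alternates Euler and Prandtl corrections through eleven orders,
verifying magnetic compatibility conditions along the way. It then controls the
error by six coupled energy estimates with variable coefficients. The purpose
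of this paper is to prove the same theorem by a much shorter argument.

\medskip
\noindent\emph{Relation with Prandtl--Batchelor theory.}
Kim \cite{Kim} solved the periodic Prandtl problem on the circle for nearly
constant wall speed. Drivas, Iyer, and Nguyen \cite{DIN} treated other
boundaries, where the limiting vorticity must be found together with the layer.
Fei, Gao, Lin, and Tao \cite{FGLT} justified the expansion for the
Navier--Stokes equations in the disk; see \cite{FGLT2,CFLZ,PZZ,JT} for other
configurations. We keep the general plan of \cite{FGLT,GLZ}: an accurate
approximate solution, a linear estimate, and a contraction. We also take from
\cite{FGLT} the use of Hardy's inequality in the layer and the separate test of
the angular mean. Estimates made one Fourier mode at a time near a fast
rotation appear, for the exterior of a disk, in \cite{GHM}.

\medskip
\noindent\emph{Relation with MHD boundary layers.}
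MHD layers with a prescribed outer flow and a nondegenerate tangential magnetic
field are studied in \cite{LXY,LYZ}. For the present problem, the only earlier
proof we know is that of \cite{GLZ}. Besides the theorem, we owe to that paper
the derivation of \eqref{wood}, repeated in Lemma~\ref{lem:wood}. We also owe to
it two observations about the error potentials $\Phi,\Pi$: induction gives
better control of $a\Pi-b\Phi$ than of $\Pi$, and eliminating $\Pi$ produces
the factor $a^2-b^2$. No result of \cite{GLZ} is assumed below.

\medskip
Fix $\kappa>0$. The equations in the unit disk $B_1$ are
\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&\mathbf u^\ve\cdot\nabla\mathbf u^\ve-\mathbf B^\ve\cdot\nabla\mathbf B^\ve
 +\nabla p^\ve-\kappa\ve^2\Delta\mathbf u^\ve=0,\\
&\mathbf u^\ve\cdot\nabla\mathbf B^\ve-\mathbf B^\ve\cdot\nabla\mathbf u^\ve
 -\ve^2\Delta\mathbf B^\ve=0,\\
&\nabla\cdot\mathbf u^\ve=\nabla\cdot\mathbf B^\ve=0.
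\end{aligned}
\right.
\end{equation}
In terms of the polar components
$\mathbf u^\ve=u^\ve\mathbf e_\theta+v^\ve\mathbf e_r$ and
$\mathbf B^\ve=g^\ve\mathbf e_\theta+h^\ve\mathbf e_r$, the boundary conditions
are
\begin{equation}\label{bc}
(u^\ve,g^\ve)=\gamma,\qquad v^\ve=0\qquad\text{at }r=1.
\end{equation}
Nothing is prescribed for $h^\ve$. The MHD--Prandtl system, posed for
$(\theta,Y)\in\Omega_p=\mathbb T\times(-\infty,0]$, is
\begin{equation}\label{prandtl}
\left\{
\begin{aligned}
&u_p\partial_\theta u_p+v_p\partial_Yu_p-g_p\partial_\theta g_p
 -h_p\partial_Yg_p-\kappa\partial_Y^2u_p=0,\\
&\partial_\theta g_p+\partial_Y\Big(\frac{v_pg_p-\partial_Yg_p}{u_p}\Big)=0,\\
&\partial_\theta u_p+\partial_Yv_p=\partial_\theta g_p+\partial_Yh_p=0,\\
&(u_p,g_p)|_{Y=0}=\gamma,\quad v_p|_{Y=0}=0,\quad
 \lim_{Y\to-\infty}\partial_Y(u_p,g_p)=0.
\end{aligned}
\right.
\end{equation}

\begin{theorem}[Gao--Lin--Zhao]\label{main}
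Let $\alpha\ne0$ and $|\alpha|\ne|\beta|$, and let
$f,\widehat f\in C^\infty(\mathbb T)$ have mean zero. There are constants
$\ve_0,\eta_0,C>0$ such that the following holds for all $0<\ve<\ve_0$ and
$0<\eta<\eta_0$. System \eqref{prandtl} has a smooth solution, independent of
$\ve$, for which $(u_p,g_p)$ tends as $Y\to-\infty$ to the pair $(a,b)$ in
\eqref{wood}. Problem \eqref{mhd}--\eqref{bc} has a solution with
\begin{align*}
\Big\|u^\ve-ar-u_p\Big(\theta,\frac{r-1}\ve\Big)+a\Big\|_{L^\infty(B_1)}
 +\|v^\ve\|_{L^\infty(B_1)}&\le C\ve,\\
\Big\|g^\ve-br-g_p\Big(\theta,\frac{r-1}\ve\Big)+b\Big\|_{L^\infty(B_1)}
 +\|h^\ve\|_{L^\infty(B_1)}&\le C\ve.
\end{align*}
For each $0<r_0<1$, its vorticity $\omega^\ve=\curl\mathbf u^\ve$ and current
$j^\ve=\curl\mathbf B^\ve$ satisfy
\[
\|\omega^\ve-2a\|_{L^\infty(B_{r_0})}+\|j^\ve-2b\|_{L^\infty(B_{r_0})}
\le C(r_0)\,\ve .
\]
\end{theorem}

\begin{remark}
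This is \cite[Theorem 1.1]{GLZ}, except that the last assertion is stated there
as a limit, without a rate.
\end{remark}

\noindent\emph{Three main points of the proof.}

\smallskip
\noindent\emph{1. An exact interior flow.}
If $\Delta S=2$, then $\mathbf u=a\nabla^\perp S$ and
$\mathbf B=b\nabla^\perp S$ solve \eqref{mhd} for all $a,b,\ve$. We therefore
use as outer flow a rigid rotation plus a potential flow, and we solve no Euler
equations. That the outer expansion has constant vorticity is known
\cite{GLZ,JT}; here it is built into the ansatz. We leave both $a$ and $b$ free
and solve the scalar induction equation modulo constants, which removes the
compatibility conditions.

\smallskip
\noindent\emph{2. One operator for all orders of the layer.}
At a constant state, the linearized Prandtl system diagonalizes into two heat
equations with periodic time $\theta$. The inverse function theorem gives the
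leading profile, its limit $(a,b)$, and the invertibility of the linearization
at that profile. Every later profile comes from this inverse, and its source
term never has to be computed.

\smallskip
\noindent\emph{3. Stability from constant coefficients.}
We measure the error $z=(\Phi,\Pi)$ by
\[
\|\nabla z_\theta\|_{L^2}+\ve\|\Delta z\|_{L^2}+\|z_\theta/\sigma\|_{L^2},
\qquad \sigma=\ve+1-r .
\]
The last term substitutes for Hardy's inequality, which is unavailable for
$\Pi_\theta$. The induction equation controls it directly. In \cite{GLZ} the
corresponding weight is $\ve^{-1}$, and the combination
$a\Pi_\theta-b\Phi_\theta$ is corrected by zero-mode terms. With the weight
$\sigma^{-1}$ no correction is needed. Pointwise bounds show that the layer is
a small perturbation in this norm, so we need no higher-order energy estimate.

\medskip
Section~2 builds the approximate solution, and Section~3 proves the linear
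estimate. Section~4 solves the error equations, and Section~5 deduces
Theorem~\ref{main}. Throughout, $0<\ve<1$. Constants, including those in
$O(\cdot)$, do not depend on $\ve$ or $\eta$.

\section{Construction of approximate solutions}

\subsection{Stream function and magnetic potential}

With the sign convention opposite to that of \cite{GLZ}, let
\[
\nabla^\perp q=q_r\,\mathbf e_\theta-\frac{q_\theta}r\,\mathbf e_r,\qquad
\{p,q\}=\nabla^\perp p\cdot\nabla q=\frac{p_rq_\theta-p_\theta q_r}{r}.
\]
Then $\curl\nabla^\perp=\Delta$. For $\bA=\nabla^\perp p$ and
$\bU=\nabla^\perp q$ one has
\begin{equation}\label{identities}
\begin{aligned}
\{p,\Delta q\}+\{q,\Delta p\}&=\curl(\bA\cdot\nabla\bU+\bU\cdot\nabla\bA),\\
\nabla^\perp\{p,q\}&=\bA\cdot\nabla\bU-\bU\cdot\nabla\bA .
\end{aligned}
\end{equation}
For pairs $Z=(\Phi,\Pi)$ and $Z'=(\Phi',\Pi')$ define
\begin{gather*}
Q(Z,Z')=\big(\{\Phi,\Delta\Phi'\}-\{\Pi,\Delta\Pi'\},\ \{\Phi,\Pi'\}\big),
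\qquad \Lambda Z=(\kappa\Delta^2\Phi,\ \Delta\Pi),\\
\mathcal M(Z)=Q(Z,Z)-\ve^2\Lambda Z .
\end{gather*}
Let $\mathbf u^\ve=\nabla^\perp\Phi$ and $\mathbf B^\ve=\nabla^\perp\Pi$. By
\eqref{identities}, the first component of $\mathcal M(Z)$ is the curl of the
momentum equation, and $\nabla^\perp$ of the second is the induction equation.
A curl-free field on $B_1$ is a gradient. So, to solve
\eqref{mhd}--\eqref{bc}, it suffices to find $Z\in H^4(B_1)^2$ such that
\begin{gather}
\mathcal M(Z)=0\quad\text{in }\ \mathcal W:=L^2(B_1)\times\big(H^2(B_1)/\mathbb R\big),
\label{Zeq}\\
\Phi=0,\qquad Z_r=\gamma\qquad\text{at }r=1.\label{Zbc}
\end{gather}
For all constants $a,b$ we have
\begin{equation}\label{exact}
\Delta S=2\quad\Longrightarrow\quad\mathcal M(aS,bS)=(0,-2b\ve^2),
\end{equation}
and the right side is zero in $\mathcal W$. We shall use the notation
\[
s=\frac{r^2-1}2,\qquad
M_{a,b}=\begin{pmatrix}a&-b\\-b&a\end{pmatrix},\qquad
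K=\begin{pmatrix}\kappa&0\\0&1\end{pmatrix}.
\]

\subsection{Solvability of the Prandtl equations}

Our only unknown in the layer is a pair $w=(u,g)$ on $\Omega_p$ that tends
exponentially to an unspecified constant $w_\infty=(a,b)$, with $a\ne0$. It
determines decaying potentials $Z_p$, a harmonic function $H$ on $B_1$, and
normal components $(v,h)$ by
\begin{equation}\label{derived}
\begin{gathered}
Z_p=(\Phi_p,\Pi_p)=\int_{-\infty}^Y(w-w_\infty)\,\ud Y',\qquad
H(\theta,1)=-\frac{\Phi_p(\theta,0)}a,\\
(v,h)=-w_\infty H_\theta(\theta,1)-\partial_\theta Z_p .
\end{gathered}
\end{equation}
Thus $u_\theta+v_Y=g_\theta+h_Y=0$ and $v|_{Y=0}=0$, while $vg-uh\to0$ as
$Y\to-\infty$. Define $\mathcal P=(\mathcal P_1,\mathcal P_2)$ by
\begin{align*}
\mathcal P_1(w)&=uu_\theta+vu_Y-gg_\theta-hg_Y-\kappa u_{YY},\\
\mathcal P_2(w)&=ug_\theta+vg_Y-gu_\theta-hu_Y-g_{YY}
 =\partial_Y(vg-uh-g_Y).
\end{align*}

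\begin{lemma}[MHD--Wood formula]\label{lem:wood}
Let $w$ be smooth, with $w-w_\infty$ and its derivatives decaying
exponentially. Suppose that $\mathcal P(w)=0$, $w|_{Y=0}=\gamma$, and
$|u-\alpha|\le|\alpha|/2$. Then $(u,v,g,h)$ solves \eqref{prandtl}, and
$w_\infty$ is given by \eqref{wood}.
\end{lemma}

\begin{proof}
Integrating $\mathcal P_2(w)=0$ from $-\infty$ gives $uh=vg-g_Y$. Together with
$g_\theta+h_Y=0$, this is the second equation of \eqref{prandtl}. The other
conditions there are immediate.

Now pass to the von Mises variables $\xi=\theta$ and
$\psi=\int_0^Yu\,\ud Y'$, where $\psi$ ranges over a half-line. We have
\[
\partial_Y=u\partial_\psi,\qquad
u\partial_\theta+v\partial_Y=u\partial_\xi,\qquad
g\partial_\theta+h\partial_Y=g\partial_\xi-ug_\psi\partial_\psi .
\]
The equations $\mathcal P_2/u^2=0$ and $\mathcal P_1/u=0$ become
\[
g_{\psi\psi}=(g/u)_\xi,\qquad
\tfrac\kappa2(u^2)_{\psi\psi}=u_\xi-(g/u)g_\xi+g_\psi^2 .
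\]
Hence $\frac12(\kappa u^2-g^2)_{\psi\psi}=(u-g^2/u)_\xi$. The $\xi$-averages of
$g$ and of $\kappa u^2-g^2$ are therefore affine in $\psi$. They are bounded,
so they are constant. Equating their values at $\psi=0$ and at infinity gives
the first two relations in \eqref{wood}. The third follows from
$|a-\alpha|\le|\alpha|/2$.
\end{proof}

For $\delta\ge0$, let $\mathcal A_\delta$ be the Banach space of continuous
functions $q=\sum_nq_n(Y)e^{in\theta}$ on $\Omega_p$ with finite norm
\[
\|q\|_\delta=\sum_{n\in\mathbb Z}|q_n|_\delta,\qquad
|q_n|_\delta=\sup_{Y\le0}e^{-\delta Y}|q_n(Y)| .
\]
For $\delta>0$,
\begin{equation}\label{algebra}
\|pq\|_\delta\le\|p\|_0\|q\|_\delta,\qquad
\Big\|\int_{-\infty}^Yq\,\ud Y'\Big\|_\delta\le\delta^{-1}\|q\|_\delta .
\end{equation}
Let $\mathcal X_\delta$ consist of the real pairs $w$ with a constant limit
$w_\infty\in\mathbb R^2$ and finite norm
\[
|w_\infty|+\|w-w_\infty\|_\delta+\|w_\theta\|_\delta+\|w_Y\|_\delta
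+\|w_{YY}\|_\delta .
\]
Let $\mathcal B$ consist of the real pairs $\varphi$ on $\mathbb T$ with finite
norm $\sum_n(1+|n|)|\varphi_n|$.

\begin{lemma}\label{lem:heat}
There is $\delta_0>0$ such that, for $\delta_0\le\delta\le2\delta_0$, the map
\[
w\mapsto\big(M_{\alpha,\beta}w_\theta-Kw_{YY},\ w|_{Y=0}\big)
\]
is an isomorphism from $\mathcal X_\delta$ onto
$\mathcal A_\delta^2\times\mathcal B$. Its inverse is bounded uniformly in
$\delta$.
\end{lemma}

\begin{proof}
The matrix $K^{-1}M_{\alpha,\beta}$ is similar to the symmetric matrix
$K^{-1/2}M_{\alpha,\beta}K^{-1/2}$, and its determinant is
$(\alpha^2-\beta^2)/\kappa\ne0$. So it is diagonalizable with real nonzero
eigenvalues $\lambda_1,\lambda_2$. Put
$4\delta_0=\min_i(|\lambda_i|/2)^{1/2}$. It suffices to treat the scalar
problem $\lambda q_\theta-q_{YY}=F$, $q|_{Y=0}=\varphi$, for
$\lambda\in\{\lambda_1,\lambda_2\}$.

For $n\ne0$, let $k^2=i\lambda n$ with
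$\operatorname{Re}k=|k|/\sqrt2\ge2\delta$. The only bounded solution in mode
$n$ is
\[
q_n(Y)=\varphi_ne^{kY}+\frac1{2k}\int_{-\infty}^0
\big(e^{-k|Y-Y'|}-e^{k(Y+Y')}\big)F_n(Y')\,\ud Y' .
\]
Both exponentials in the integral have modulus at most
$e^{-|Y-Y'|\operatorname{Re}k}$. Therefore
\[
|q_n|_\delta\le|\varphi_n|+\frac{2|F_n|_\delta}{|k|(\operatorname{Re}k-\delta)}
\le|\varphi_n|+\frac C{|n|}|F_n|_\delta .
\]
The equation gives $|q_n''|_\delta\le C(|n\varphi_n|+|F_n|_\delta)$, and
integration gives $|q_n'|_\delta\le\delta^{-1}|q_n''|_\delta$. For $n=0$ the
bounded solutions are
$q_0=q_\infty-\int_{-\infty}^Y\int_{-\infty}^{Y'}F_0$, and the condition
$q_0(0)=\varphi_0$ fixes $q_\infty$. Summing over $n$ finishes the proof.
\end{proof}

To obtain bounds that are uniform in $\eta$, we treat $\eta\in[0,\eta_1]$ as
one more variable. Let $\mathscr D$ be the set of smooth functions on
$[0,\eta_1]\times\Omega_p$ whose derivatives of every order $\ge0$ are
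$O(e^{\delta Y})$ for every $\delta<2\delta_0$. This set is closed under
multiplication by $Y$ and by smooth functions of $(\eta,\theta)$, and
$\partial_Y$ maps it bijectively onto itself. A \emph{profile} is a pair $w$
such that $w_\infty$ is a smooth function of $\eta$ and
$w-w_\infty\in\mathscr D^2$.

\begin{proposition}\label{prop:prandtl}
If $\eta_1>0$ is small, the following statements hold.
\begin{enumerate}
\item[(i)] There is a profile $w_0$, equal to $(\alpha,\beta)$ when $\eta=0$,
such that $\mathcal P(w_0)=0$ and $w_0|_{Y=0}=\gamma$.
\item[(ii)] For every $F\in\mathscr D^2$ and every smooth pair
$\varphi(\eta,\theta)$ there is a profile $\dot w$ such that
$D\mathcal P(w_0)\dot w=F$ and $\dot w|_{Y=0}=\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal F(w)=(\mathcal P(w),w|_{Y=0})$. Each nonlinear term of
$\mathcal P$ is the product of one of $u,g,v,h\in\mathcal A_0$ with a first
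derivative of $w$, which lies in $\mathcal A_\delta$. By \eqref{derived} and
\eqref{algebra}, $\mathcal F$ is a smooth map from
$\{w\in\mathcal X_\delta:a\ne0\}$ to $\mathcal A_\delta^2\times\mathcal B$. Its
second derivative is bounded near the constant $(\alpha,\beta)$, uniformly for
$\delta\in[\delta_0,2\delta_0]$. Its first derivative at that constant is the
map of Lemma~\ref{lem:heat}.

The inverse function theorem in $\mathcal X_{2\delta_0}$ gives
$w_0=\mathcal F^{-1}(0,\gamma)$ for small $\eta$, at distance $O(\eta)$ from
$(\alpha,\beta)$. The norms increase with $\delta$. Hence, if $\eta_1$ is
small, $D\mathcal F(w_0)$ is invertible on $\mathcal X_\delta$ for all
$\delta\in[\delta_0,2\delta_0]$. Set
$\dot w=D\mathcal F(w_0)^{-1}(F,\varphi)$. By uniqueness, $\dot w$ does not
depend on the choice of $\delta\in[\delta_0,2\delta_0)$.

For regularity we use Angenent's parameter trick \cite{Angenent}. The
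translations $\tau_t:\theta\mapsto\theta+t$ act isometrically and commute with
$\mathcal F$. Thus
\[
\tau_tw_0=\mathcal F^{-1}(0,\tau_t\gamma),\qquad
\tau_t\dot w=D\mathcal F(\tau_tw_0)^{-1}(\tau_tF,\tau_t\varphi).
\]
Since $\|q\|_\delta\le C\sup e^{-\delta Y}(|q|+|q_{\theta\theta}|)$, the map
$(\eta,t)\mapsto\tau_tF$ is smooth into $\mathcal A_\delta^2$. Similarly,
$\tau_t\gamma$ and $\tau_t\varphi$ are smooth into $\mathcal B$. So
$\tau_tw_0$ and $\tau_t\dot w$ are smooth functions of $(\eta,t)$ with values
in $\mathcal X_\delta$. This gives the required bounds for all derivatives
containing $\partial_Y$ at most twice. The rest follow by induction, on
differentiating the equations in $Y$ and using $(v,h)_Y=-w_\theta$.
\end{proof}

Decrease $\eta_1$ so that Lemma~\ref{lem:wood} applies to $w_0$ and so that the
limits \eqref{wood} satisfy $|a|\ne|b|$ for $0\le\eta\le\eta_1$. The Prandtl
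solution in Theorem~\ref{main} is $(u_p,g_p)=w_0$, with $(v_p,h_p)$ given by
\eqref{derived}.

\subsection{Approximate solutions}

Recall that $\sigma=\ve+1-r$.

\begin{proposition}\label{prop:approx}
Fix an integer $N\ge1$, and let $(a,b)$ be given by \eqref{wood}. For all small
$\ve$ and all $0\le\eta\le\eta_1$ there are constants
$(a_\ve,b_\ve)=(a,b)+O(\ve)$ and a pair $Z^a\in C^\infty(\overline{B_1})^2$
that satisfies \eqref{Zbc} and has the following properties.
\begin{enumerate}
\item[(i)] $\|\mathcal M(Z^a)\|_{\mathcal W}\le C\ve^N$ and
$\|Z^a\|_{C^3}\le C\ve^{-2}$.
\item[(ii)] Let $\zeta=Z^a-(a_\ve,b_\ve)s$, and let $\bA=\nabla^\perp p$, where
$p$ is either component of $\zeta$. Then, with $\mu=C(\eta+\ve)$,
\begin{equation}\label{Abounds}
|\bA\cdot\mathbf e_r|\le\mu\ve,\qquad
|\bA|+|\mathbf e_\theta\cdot\nabla\bA|\le\frac{\mu\ve}\sigma,\qquad
|\nabla\bA|\le\frac\mu\sigma .
\end{equation}
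\item[(iii)] We have $|\Delta Z^a-2(a,b)|\le C(r_0)\ve$ on $B_{r_0}$ for
$r_0<1$, and on $B_1$,
\[
\Big|Z^a_r-(a,b)(r-1)-w_0\Big(\theta,\frac{r-1}\ve\Big)\Big|
+\frac{|Z^a_\theta|}r\le C\ve .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1.} \emph{The ansatz.}
Take a smooth cutoff $\chi(r)$ that is $0$ for $r\le1/2$ and $1$ for
$r\ge3/4$. In this step $w$ is any profile whose limit $w_\infty=(a,b)$ has
$a\ne0$. With $H$ and $Z_p$ as in \eqref{derived}, set
\begin{equation}\label{ansatz}
Z=w_\infty(s+\ve H)+\ve\chi(r)Z_p(\theta,Y),\qquad r=1+\ve Y .
\end{equation}
The first summand is an exact solution by \eqref{exact}. The choice of $H$
makes the first component of $Z$ vanish at $r=1$. Write
\begin{gather*}
T=Y+\tfrac\ve2Y^2+H(\theta,1+\ve Y),\qquad
[p,q]=r^{-1}(p_Yq_\theta-p_\theta q_Y),\\
\Delta_\ve=\partial_Y^2+\ve r^{-1}\partial_Y+\ve^2r^{-2}\partial_\theta^2 .
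\end{gather*}
For $r\ge3/4$ we have $Z=\ve(w_\infty T+Z_p)$ and
$\Delta Z=2w_\infty+\ve^{-1}\Delta_\ve Z_p$. Hence, in that region,
\begin{equation}\label{ME}
\mathcal M(Z)=(\ve^{-1}E_1,\ \ve E_2-2b\ve^2),\qquad
Z_r|_{r=1}-\gamma=E_3,
\end{equation}
where $E=E(\ve,w)$ is given by
\begin{align*}
E_1&=[aT+\Phi_p,\Delta_\ve\Phi_p]-[bT+\Pi_p,\Delta_\ve\Pi_p]
 -\kappa\Delta_\ve^2\Phi_p,\\
E_2&=[T,a\Pi_p-b\Phi_p]+[\Phi_p,\Pi_p]-\Delta_\ve\Pi_p,\\
E_3&=w|_{Y=0}+\ve w_\infty H_r|_{r=1}-\gamma .
\end{align*}
These expressions also make sense at $\ve=0$. There $\Delta_0Z_p=w_Y$, and the
$Y$- and $\theta$-derivatives of $w_\infty T+Z_p$ are $(u,g)$ and $-(v,h)$.
Using $u_\theta+v_Y=g_\theta+h_Y=0$, we find
\begin{equation}\label{E0}
E(0,w)=\Big(\partial_Y\mathcal P_1(w),\
\int_{-\infty}^Y\mathcal P_2(w)\,\ud Y',\ w|_{Y=0}-\gamma\Big).
\end{equation}

\smallskip
\noindent\textbf{Step 2.} \emph{The higher profiles.}
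Let $w^\ve=\sum_{k=0}^{N+1}\ve^kw_k$, with profiles $w_1,\dots,w_{N+1}$ to be
chosen. The corresponding $H$ is smooth in $(\ve,\eta,x)$ for small $\ve\ge0$
and $x\in\overline{B_1}$. So $E_3(\ve,w^\ve)$ is smooth in $(\ve,\eta,\theta)$.
The function $T$ enters $E_1$ and $E_2$ only through $T_Y=r+\ve H_r$ and
$T_\theta=H_\theta$, and every term contains a derivative of $Z_p$. Thus
$E_1(\ve,w^\ve)$ and $E_2(\ve,w^\ve)$ are finite sums of terms
\begin{equation}\label{terms}
c(\ve,\eta,\theta,1+\ve Y)\,q(\eta,\theta,Y),\qquad q\in\mathscr D,
\end{equation}
with $c$ smooth for small $\ve\ge0$ and $1/2\le r\le1$. In particular, their
Taylor coefficients at $\ve=0$, taken with $Y$ fixed, belong to $\mathscr D$.

The coefficient of $\ve^0$ in $E(\ve,w^\ve)$ is $E(0,w_0)=0$. By the chain
rule, the coefficient of $\ve^k$ for $1\le k\le N+1$ is
\[
D_wE(0,w_0)w_k+J,
\]
where $J=(J_1,J_2,J_3)$ depends only on $w_0,\dots,w_{k-1}$. Taking $w_k=0$
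shows that $J_1,J_2\in\mathscr D$ and that $J_3$ is smooth. By \eqref{E0}, the
coefficient vanishes if $w_k$ is the profile given by
Proposition~\ref{prop:prandtl}(ii) for
\[
F=-\Big(\int_{-\infty}^YJ_1\,\ud Y',\ \partial_YJ_2\Big),\qquad \varphi=-J_3 .
\]
Choose $w_1,\dots,w_{N+1}$ in this way, one after another.

Each derivative of \eqref{terms} in $(\ve,\theta,Y)$ is bounded on
$\{1+\ve Y\ge1/2\}$, because the decay of $q$ absorbs the powers of $Y$.
Taylor's formula now gives, on this set,
\begin{equation}\label{Esmall}
\partial_\theta^i\partial_Y^jE(\ve,w^\ve)=O(\ve^{N+2})\qquad(i,j\ge0).
\end{equation}

\smallskip
\noindent\textbf{Step 3.} \emph{The estimates.}
Let $Z$ be \eqref{ansatz} with $w=w^\ve$, and put
\[
(a_\ve,b_\ve)=w^\ve_\infty,\qquad Z^a=Z-\chi(r)(r-1)E_3(\ve,w^\ve).
\]
Then $Z^a$ satisfies \eqref{Zbc}. Moreover, $\|Z\|_{C^3}\le C\ve^{-2}$ and
$\|Z^a-Z\|_{C^4}\le C\ve^{N+2}$. For $r\ge3/4$, \eqref{ME} and \eqref{Esmall}
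show that $\mathcal M(Z)+(0,2b_\ve\ve^2)$ is $O(\ve^{N+1})$ in $C^0\times C^2$.
For $r\le3/4$ it is exponentially small, by \eqref{exact} and the decay of
$Z_p$. Replacing $Z$ by $Z^a$ changes $\mathcal M$ by $O(\ve^N)$ in
$C^0\times C^2$. This proves (i).

Both $H$ and $Z_p$ vanish when $\ve=\eta=0$, and $\sigma=\ve(1+|Y|)$. Hence
\[
\|H\|_{C^2(\overline{B_1})}\le C(\eta+\ve),\qquad
|\partial_\theta^i\partial_Y^jZ_p|\le C(\eta+\ve)e^{\delta_0Y}
\le C(\eta+\ve)\frac\ve\sigma\quad(i+j\le2).
\]
Now $\zeta$ is the sum of $\ve\chi Z_p$ and a term whose $C^2$ norm is at most
$C(\eta+\ve)\ve$. The latter satisfies \eqref{Abounds} because $\sigma\le2$.
The former is supported in $r\ge1/2$ and obeys
\[
|\partial_\theta^i\partial_r^j(\ve\chi Z_p)|
\le C(\eta+\ve)\,\ve^{2-j}/\sigma\qquad(i+j\le2).
\]
Since $\sigma\ge\ve$, the cases $j=0,1,2$ give the three bounds in
\eqref{Abounds}. This proves (ii).

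Finally, $Z_\theta/r=O(\ve)$ and
$Z_r=w^\ve_\infty r+\chi\,(w^\ve-w^\ve_\infty)+O(\ve)$. Here
$w^\ve=w_0+O(\ve)$, and $\chi$ may be replaced by $1$ with an exponentially
small error. On $B_{r_0}$ the function
$\Delta Z-2w^\ve_\infty=\ve\Delta(\chi Z_p)$ is exponentially small as well.
This proves (iii).
\end{proof}

\section{Linear stability estimates for the error equations}

\subsection{Error equations}

Take $Z^a$ from Proposition~\ref{prop:approx} with $N=22$. In this section we
abbreviate $(a_\ve,b_\ve)$ to $(a,b)$. For small $\ve$ these numbers are
bounded, and $|a|$ and $|a^2-b^2|$ are bounded away from zero.

We look for a solution $Z^a+z$ of \eqref{Zeq}--\eqref{Zbc}, with $z$ in
\[
\mathcal V=\Big\{(\Phi,\Pi)\in H^4(B_1)^2:\
\Phi=\Phi_r=\Pi_r=0\text{ at }r=1,\ \int_{B_1}\Pi=0\Big\}.
\]
The equation for $z$ is
\begin{equation}\label{error}
Lz=-\mathcal M(Z^a)-Q(z,z),\qquad
Lz:=Q(Z^a,z)+Q(z,Z^a)-\ve^2\Lambda z .
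\end{equation}
Since $\{s,q\}=q_\theta$ and $\Delta s=2$, we have $L=L_0+L_1$, where
\begin{align*}
L_0z&=\big(\Delta(a\Phi-b\Pi)_\theta-\kappa\ve^2\Delta^2\Phi,\ \
(a\Pi-b\Phi)_\theta-\ve^2\Delta\Pi\big),\\
L_1z&=Q(\zeta,z)+Q(z,\zeta).
\end{align*}

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and the
Hermitian product of $L^2(B_1)$. We use Hardy's inequality
\[
\|q/(1-r)\|\le C\|\nabla q\|,\qquad q\in H_0^1(B_1).
\]
We also use the classical $L^2$ theory of the clamped plate, Dirichlet, and
Neumann problems \cite{LM}, in the following form:
\begin{equation}\label{elliptic}
\Lambda:\mathcal V\to\mathcal W\text{ is an isomorphism},\qquad
\|z\|_{H^2}\le C\|\Delta z\|\quad(z\in\mathcal V).
\end{equation}

For $F=(F_1,F_2)\in\mathcal W$ and $z'=(\Phi',\Pi')\in\mathcal V$, possibly
complex valued, put
\[
(F\,|\,z')=-\langle F_1,\Phi'\rangle-\langle F_2,\Delta\Pi'\rangle .
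\]
This is well defined because $\int_{B_1}\Delta\Pi'=0$. Since
$\Phi'=\Phi'_r=\Pi'_r=0$ at $r=1$, integration by parts produces no boundary
terms and gives
\begin{align}
(L_0z\,|\,z')&=\langle\nabla(M_{a,b}z_\theta),\nabla z'\rangle
+\ve^2\langle K\Delta z,\Delta z'\rangle,\label{weak}\\
\big((\curl\bR,R)\,|\,z'\big)&=\langle\bR,\nabla^\perp\Phi'\rangle
+\langle\nabla R,\nabla\Pi'\rangle .\label{source}
\end{align}

\subsection{Linear stability estimate}

Write $z^0$ for the angular mean of $z$, and let $\widetilde z=z-z^0$. Define
\[
\|z\|_*=\|\nabla z_\theta\|+\ve\|\Delta z\|+\|z_\theta/\sigma\| .
\]
Then $\|z\|_*\le\|\widetilde z\|_*+\ve\|\Delta z^0\|$.

\begin{lemma}[The rigid rotation]\label{lem:rigid}
Let $z\in\mathcal V$ satisfy $L_0z=(\curl\bR,R)$ in $\mathcal W$, where
$\bR\in H^1(B_1)^2$ and $R\in H^2(B_1)$. Then
\[
\|\widetilde z\|_*\le C\big(\|\bR\|+\|\nabla R\|+\|R/\sigma\|\big).
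\]
\end{lemma}

\begin{proof}
Let $G=a\Pi-b\Phi$. For $n\ne0$, let $z_n=(\Phi_n,\Pi_n)$ and $G_n$ be the
$n$th angular modes, including the factor $e^{in\theta}$. Let $\rho_n$ be the
$L^2$ norm of the $n$th mode of the polar components of $(\bR,\nabla R)$, so
that $\sum_n\rho_n^2\le\|\bR\|^2+\|\nabla R\|^2$. By \eqref{weak} and
\eqref{source}, every $z'\in\mathcal V$ of mode $n$ satisfies
\begin{equation}\label{mode}
\big|in\langle\nabla(M_{a,b}z_n),\nabla z'\rangle
+\ve^2\langle K\Delta z_n,\Delta z'\rangle\big|\le\rho_n\|\nabla z'\| .
\end{equation}

First take $z'=z_n$. The matrix $M_{a,b}$ is real and symmetric, so the first
term is purely imaginary. The real part gives
\begin{equation}\label{first}
\ve^2\|\Delta z_n\|^2\le C\rho_n\|\nabla z_n\| .
\end{equation}

Next take
\[
z'=\frac{(a\Phi_n,\ b\Phi_n)}{a^2-b^2}+(0,G_n).
\]
This pair lies in $\mathcal V$, because its first component is a multiple of
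$\Phi_n$ and its second has zero mean and zero normal derivative. We have
$M_{a,b}z=(a\Phi-b\Pi,G)$ and $a(a\Phi-b\Pi)+bG=(a^2-b^2)\Phi$. Since $|a|$ is
bounded below, it follows that
\[
\langle\nabla(M_{a,b}z_n),\nabla z'\rangle
=\|\nabla\Phi_n\|^2+\|\nabla G_n\|^2\ge C^{-1}\|\nabla z_n\|^2 .
\]
Now \eqref{mode} and \eqref{first} give
\[
|n|\,\|\nabla z_n\|^2\le C\ve^2\|\Delta z_n\|^2+C\rho_n\|\nabla z_n\|
\le C\rho_n\|\nabla z_n\| .
\]
Thus $|n|\,\|\nabla z_n\|\le C\rho_n$, and then $\ve\|\Delta z_n\|\le C\rho_n$
by \eqref{first}. Summing the squares yields
\begin{equation}\label{unweighted}
\|\nabla z_\theta\|+\ve\|\Delta\widetilde z\|\le C(\|\bR\|+\|\nabla R\|).
\end{equation}

It remains to bound $\|z_\theta/\sigma\|$. Hardy's inequality gives
$\|\Phi_\theta/\sigma\|\le C\|\nabla\Phi_\theta\|$. Removing the angular mean
from the second equation gives
$G_\theta=\ve^2\Delta\widetilde\Pi+\widetilde R$. As $\sigma\ge\ve$ is radial,
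\[
\|G_\theta/\sigma\|\le\ve\|\Delta\widetilde\Pi\|+\|R/\sigma\| .
\]
The lemma follows from $a\Pi=G+b\Phi$ and \eqref{unweighted}.
\end{proof}

\begin{lemma}[The layer as a source]\label{lem:layer}
For $z\in\mathcal V$ one can write $L_1z=(\curl\bR,R)$, with $\bR\in H^1(B_1)^2$
and $R\in H^2(B_1)$, so that
\begin{equation}\label{pert}
\|\bR\|+\|\nabla R\|+\|R/\sigma\|\le C\mu\|z\|_* .
\end{equation}
Moreover,
\begin{equation}\label{pert0}
|(L_1z\,|\,z^0)|\le C\mu\ve\|z\|_*\|\Delta z^0\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $p$ stand for a component of $\zeta$ and $q$ for a component of $z$. Put
$\bA=\nabla^\perp p$ and $\bU=\nabla^\perp q$. By \eqref{identities}, we may
take for $\bR$ a sum of two terms
$\pm(\bA\cdot\nabla\bU+\bU\cdot\nabla\bA)$, and for $R$ a sum of two terms
$\pm\{p,q\}$. The same identities bound $|\nabla\{p,q\}|$ by
$|\bA\cdot\nabla\bU|+|\bU\cdot\nabla\bA|$. Set
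\[
m=|\nabla q_\theta|+\ve|\nabla^2q|+\frac{\ve|q_r|}\sigma
+\frac{|q_\theta|}{r\sigma}.
\]

We claim that $\|m\|\le C\|z\|_*$. The first two terms are covered by the
definition of the norm and \eqref{elliptic}. For the others, use
$r+\sigma\ge1$, Hardy's inequality for $rq_r=x\cdot\nabla q\in H^1_0$, and
Poincar\'e's inequality in $\theta$:
\begin{gather*}
\Big\|\frac{q_r}\sigma\Big\|\le\|q_r\|+\Big\|\frac{rq_r}{1-r}\Big\|
\le C\|q\|_{H^2},\\
\Big\|\frac{q_\theta}{r\sigma}\Big\|
\le\Big\|\frac{q_\theta}{r}\Big\|+\Big\|\frac{q_\theta}\sigma\Big\|
\le\|\nabla q_\theta\|+\Big\|\frac{q_\theta}\sigma\Big\| .
\end{gather*}
This proves the claim.

Splitting each directional derivative into its radial and angular parts, we get
from \eqref{Abounds}
\begin{align}
|\{p,q\}|&\le\mu\ve\Big(|q_r|+\frac{|q_\theta|}{r\sigma}\Big)
\le\mu\sigma m,\label{bracket}\\
|\bU\cdot\nabla\bA|&\le|q_r|\frac{\mu\ve}\sigma
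+\frac{|q_\theta|}r\frac\mu\sigma\le\mu m,\notag\\
|\bA\cdot\nabla\bU|&\le\mu\ve|\nabla^2q|
+\frac{\mu\ve}\sigma|\mathbf e_\theta\cdot\nabla\bU|\le C\mu m.\notag
\end{align}
The last inequality holds for $r\le1/2$ because $\sigma\ge1/2$ there. For
$r\ge1/2$ it follows from $\ve\le\sigma$ and
$r|\mathbf e_\theta\cdot\nabla\bU|=|\partial_\theta\bU|
\le|\nabla q_\theta|+|\nabla q|$. These three bounds give \eqref{pert}.

We turn to \eqref{pert0}. A bracket with one radial entry has zero angular
mean, so $(L_1z\,|\,z^0)=(L_1\widetilde z\,|\,z^0)$. From now on let $q$ be a
component of $\widetilde z$. Then $\|q_r\|\le\|q_{r\theta}\|$, so the function
$m'=|q_r|+|q_\theta|/(r\sigma)$ satisfies $\|m'\|\le C\|z\|_*$. By
\eqref{bracket},
\[
|\langle\{p,q\},\Delta\Pi^0\rangle|\le\mu\ve\|m'\|\,\|\Delta\Pi^0\| .
\]
The field $\mathbf V=\nabla^\perp\Phi^0=\Phi^0_r\,\mathbf e_\theta$ vanishes at
$r=1$, and $\bA,\bU$ are divergence free. Therefore
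\[
\langle\bA\cdot\nabla\bU+\bU\cdot\nabla\bA,\mathbf V\rangle
=-\int_{B_1}(\bA\otimes\bU+\bU\otimes\bA):\nabla\mathbf V .
\]
In the polar frame, the symmetric part of $\nabla\mathbf V$ has zero diagonal.
So the integrand is bounded in absolute value by
\[
C\Big(|\bA\cdot\mathbf e_r|\,|q_r|+|\bA|\frac{|q_\theta|}r\Big)|\nabla^2\Phi^0|
\le C\mu\ve\,m'\,|\nabla^2\Phi^0| .
\]
Together with \eqref{elliptic}, these estimates prove \eqref{pert0}.
\end{proof}

\begin{proposition}\label{prop:stability}
If $\ve$ and $\eta$ are small, then
$\|z\|_{H^2}\le C\ve^{-2}\|Lz\|_{\mathcal W}$ for all $z\in\mathcal V$.
\end{proposition}

\begin{proof}
Let $Lz=F=(F_1,F_2)$, with $F_2$ chosen to have mean zero. Write
$F_1=\curl\mathbf F$, where $\mathbf F=\nabla^\perp\phi$ and $\phi\in H_0^1$
solves $\Delta\phi=F_1$. Then
\[
\|\mathbf F\|+\|\nabla F_2\|+\|F_2/\sigma\|\le C\ve^{-1}\|F\|_{\mathcal W}.
\]
Apply Lemma~\ref{lem:rigid} to $L_0z=F-L_1z$ and use \eqref{pert}. This gives
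\[
\|\widetilde z\|_*\le C\ve^{-1}\|F\|_{\mathcal W}+C\mu\|z\|_* .
\]
Next test the same equation with $z^0$. By \eqref{weak}, \eqref{elliptic}, and
\eqref{pert0},
\[
\ve^2\langle K\Delta z^0,\Delta z^0\rangle=(F-L_1z\,|\,z^0)
\le C\big(\|F\|_{\mathcal W}+\mu\ve\|z\|_*\big)\|\Delta z^0\| .
\]
So $\ve\|\Delta z^0\|$ obeys the same bound as $\|\widetilde z\|_*$. Add the two
bounds and take $\mu=C(\eta+\ve)$ small. We obtain
$\|z\|_*\le C\ve^{-1}\|F\|_{\mathcal W}$. Finally,
$\ve\|z\|_{H^2}\le C\|z\|_*$ by \eqref{elliptic}.
\end{proof}

\section{Solvability of the error equations}

The residual can be made as small as any power of $\ve$, so crude bounds are
enough from here on.

\subsection{Linear solvability}

\begin{lemma}\label{lem:inverse}
If $\ve$ and $\eta$ are small, then $L:\mathcal V\to\mathcal W$ is invertible
and $\|L^{-1}\|\le C\ve^{-10}$.
\end{lemma}

\begin{proof}
Since $\|Z^a\|_{C^3}\le C\ve^{-2}$, we have
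$\|Lz+\ve^2\Lambda z\|_{\mathcal W}\le C\ve^{-2}\|z\|_{H^3}$. Thus $L$ is a
compact perturbation of the isomorphism $-\ve^2\Lambda$. It is injective by
Proposition~\ref{prop:stability}, hence invertible by the Fredholm alternative.
By \eqref{elliptic} and the interpolation inequality
$\|z\|_{H^3}^2\le C\|z\|_{H^2}\|z\|_{H^4}$,
\begin{align*}
\|z\|_{H^4}&\le C\ve^{-2}\|Lz\|_{\mathcal W}+C\ve^{-4}\|z\|_{H^3}\\
&\le C\ve^{-2}\|Lz\|_{\mathcal W}+\tfrac12\|z\|_{H^4}+C\ve^{-8}\|z\|_{H^2}.
\end{align*}
Proposition~\ref{prop:stability} bounds the last term by
$C\ve^{-10}\|Lz\|_{\mathcal W}$.
\end{proof}

\subsection{Nonlinear solvability}

\begin{proposition}\label{prop:nonlinear}
If $\ve$ and $\eta$ are small, then \eqref{error} has a solution
$z\in\mathcal V$ with $\|z\|_{H^4}\le\ve^{11}$.
\end{proposition}

\begin{proof}
The space $H^2(B_1)$ is an algebra contained in $L^\infty$, so
$\|Q(z,z')\|_{\mathcal W}\le C\|z\|_{H^4}\|z'\|_{H^4}$. Consider the map
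\[
z\mapsto-L^{-1}\big(\mathcal M(Z^a)+Q(z,z)\big)
\]
on the closed ball of radius $\ve^{11}$ in $\mathcal V$. By
Lemma~\ref{lem:inverse} and Proposition~\ref{prop:approx}(i) with $N=22$, its
values have norm at most $C\ve^{-10}\ve^{22}=C\ve^{12}$. Its Lipschitz constant
is at most $C\ve^{-10}\ve^{11}=C\ve$. For small $\ve$ it is therefore a
contraction of the ball, and its fixed point solves \eqref{error}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}
Proposition~\ref{prop:prandtl}(i) and Lemma~\ref{lem:wood} provide the solution
of \eqref{prandtl}, with $(u_p,g_p)=w_0$ and with the limits \eqref{wood}. Let
$z$ be given by Proposition~\ref{prop:nonlinear}. Then
$Z^\ve=(\Phi^\ve,\Pi^\ve)=Z^a+z$ satisfies \eqref{Zeq}--\eqref{Zbc}. Hence
$\mathbf u^\ve=\nabla^\perp\Phi^\ve$ and $\mathbf B^\ve=\nabla^\perp\Pi^\ve$
belong to $H^3(B_1)^2$ and, with a suitable pressure, solve
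\eqref{mhd}--\eqref{bc}. Their components and curls are
\[
(u^\ve,g^\ve)=Z^\ve_r,\qquad (v^\ve,h^\ve)=-Z^\ve_\theta/r,\qquad
(\omega^\ve,j^\ve)=\Delta Z^\ve .
\]
By Sobolev embedding, $\|Z^\ve-Z^a\|_{C^2(\overline{B_1})}\le C\ve^{11}$. All
the estimates of the theorem now follow from
Proposition~\ref{prop:approx}(iii).
\end{proof}

\end{document}
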